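\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\AW}{\mathcal{AW}}
\newcommand{\lAW}{\overline{\mathcal{AW}}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hmu}{\widehat{\mu}^N}
\newcommand{\hnu}{\widehat{\nu}^N}
\newcommand{\hP}{\widehat{P}}

\title[Estimating processes from a single path]{Estimating processes from a single path: adapted Wasserstein distance and Wiener's coding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

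\begin{document}

\begin{abstract}
Existing estimators in adapted Wasserstein distance work with a fixed time horizon and with independent or mixing observations. We consider one path of a stationary process with values in $[0,1]^d$ and assume neither mixing nor regularity. A Markov chain fitted to the discretized path estimates the conditional law of the next $T$ steps consistently, for every stationary process and every $T$.

Our main result concerns long horizons. The error per time step tends to zero almost surely, as sample size and horizon tend to infinity at arbitrary relative speed, if and only if the process is driven by a sequence of independent innovations. This is an adapted counterpart of the sampling theorem of Ornstein and Weiss, and no estimator extends it to all factors of i.i.d.\ sequences. The underlying criterion also answers a question of Wiener (1958) for processes with atomless transition kernels: such a process can be causally coded into an i.i.d.\ sequence, and causally decoded again, precisely if it forgets its past in adapted Wasserstein distance.
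\end{abstract}

\maketitle

\section{Introduction}

Backhoff, Bartl, Beiglb\"ock and Wiesel \cite{BBBW} showed that the law of any process with $T$ time steps can be estimated in adapted Wasserstein distance from independent copies. This is the form of estimation under which the values of optimal stopping and multistage control problems converge. Applications often differ from that setting in two respects. There is only one path, such as a price history or an inflow record. Moreover, the decisions to be made extend over a long horizon. The aim of this article is to determine what can be estimated in this situation.

For the ordinary transport distance per time step, Ornstein's $\bar d$-distance, there is a classical answer. Ornstein and Weiss \cite{OW} proved that a single path reveals every finite-valued factor of an i.i.d.\ sequence. However, $\bar d$ does not register when information arrives. Let $(B_t)$ be fair coin tosses with values in $\{0,1\}$ and put $Y_t=(1-\varepsilon)B_t+\varepsilon B_{t+1}$, where $0<\varepsilon<1/2$. Then $B$ and $Y$ are $\varepsilon$-close in $\bar d$. Yet an observer of $Y$ always knows the next toss, while an observer of $B$ never does.

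\subsection{Adapted Wasserstein distance over long horizons}

Let $K=[0,1]^d$. We write $\law$ for laws and conditional laws, $X_{s:t}=(X_s,\dots,X_t)$ and $X_{\le t}=(\dots,X_{t-1},X_t)$. A coupling of $\alpha,\alpha'\in\Prob(K^T)$ is \emph{bi-causal} if, for $t<T$, the pair $(X,Y)$ it describes satisfies
\begin{align*}
\law(X_{t+1}\mid X_{1:t},Y_{1:t})&=\law(X_{t+1}\mid X_{1:t}),\\
\law(Y_{t+1}\mid X_{1:t},Y_{1:t})&=\law(Y_{t+1}\mid Y_{1:t}).
\end{align*}
The adapted Wasserstein distance, or nested distance \cite{PP}, is
\[ \AW(\alpha,\alpha'):=\inf\Big\{E\sum_{t=1}^T|X_t-Y_t| : (X,Y)\text{ is a bi-causal coupling of }\alpha,\alpha'\Big\}. \]
For a law $\mu$ on $K^\N$ or $K^\Z$, let $\mu_{1:T}$ be its marginal on the times $1,\dots,T$. The distance per time step is
\[ \lAW(\mu,\nu):=\limsup_{T\to\infty}\frac1T\AW(\mu_{1:T},\nu_{1:T}). \]
In the example above it is at least $(1-\varepsilon)/2$.

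Now let $\mu$ be a stationary law on $K^\Z$ and $X\sim\mu$. Fix a Borel version $\kappa_\mu(x)=\law(X_1\mid X_{\le0}=x)$ of its kernel. Iterating this kernel from a past $x$ gives the conditional law $\mu^x\in\Prob(K^\N)$ of the future.

\begin{definition}[Forgetting the past]\label{def:forget}
A stationary law $\mu$ \emph{forgets its past} if, for independent $X,X'\sim\mu$,
\[ \lim_{T\to\infty}\frac1T E\Big[\AW\big(\mu^{X_{\le0}}_{1:T},\mu^{X'_{\le0}}_{1:T}\big)\Big]=0. \]
\end{definition}

\begin{definition}[Innovations]\label{def:innovation}
A stationary law $\mu$ is \emph{driven by innovations} if there are i.i.d.\ uniform variables $(U_t)_{t\in\Z}$ and a Borel map $F$ such that $X_t:=F(U_{\le t})$ has law $\mu$ and
\[ \law(X_{t+1}\mid U_{\le t})=\law(X_{t+1}\mid X_{\le t}). \]
\end{definition}

The last condition says that the noise carries no advance information about $X$.

\subsection{Main results}

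We observe $X_1,\dots,X_N$ from one path of $X\sim\mu$. Fix integers $m=m_N\to\infty$ and $k=k_N\to\infty$ with $m^{dk}\le\sqrt N$. Split $K$ into $m^d$ congruent cubes and let $\varphi=\varphi^N$ send each cube to its center.

\begin{definition}[Adapted empirical chain]\label{def:chain}
Put $\xi_n:=\varphi(X_n)$ for $1\le n\le N$ and $\xi_n:=\varphi(0)$ for $N<n\le N+k+1$, and extend $\xi$ periodically. For a block $w$ of length $k$ that occurs in $\xi$, let $\hP(w)$ be the empirical distribution of the letters that follow $w$ during one period. The kernel $\hP$ defines a Markov chain of order $k$. Denote by $\hmu$ its stationary law, and by $\hnu\in\Prob(K^\N)$ its law when started from the last observed block $\xi_{N-k+1:N}$.
\end{definition}

By a \emph{finite Markov model} we mean the law of a stationary process $Y$ with finitely many values in $K$ such that, for some $k$, the blocks $Y_{t-k+1:t}$ form an irreducible aperiodic Markov chain. The law $\hmu$ is such a model. Indeed, the periodic word visits all states of the block chain, and the added letters create a loop. The invariant distribution is the empirical distribution of the blocks in one period.

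Our first result is that forecasts are always consistent.

\begin{theorem}[Forecasts]\label{thm:forecast}
For every stationary law $\mu$ and every $T\ge1$,
\[ \lim_{N\to\infty}E\Big[\AW\big(\law(X_{N+1:N+T}\mid X_{1:N}),\,\hnu_{1:T}\big)\Big]=0. \]
\end{theorem}

Thus a $T$-stage problem with Lipschitz costs, posed at the present time, can be valued consistently from the observed history. Almost sure convergence is impossible for any estimator, even for $T=1$ and ergodic binary processes; see \cite{GMY}.

Our main result characterizes consistency over long horizons. Below, $N,T\to\infty$ means $\min\{N,T\}\to\infty$.

\begin{theorem}[Long horizons]\label{thm:long}
For a stationary law $\mu$, the following are equivalent.
\begin{enumerate}[(a)]
\item Almost surely, $\displaystyle\lim_{N,T\to\infty}\frac1T\AW(\mu_{1:T},\hmu_{1:T})=0$.
\item There are finite Markov models $\nu_n$ with $\lAW(\mu,\nu_n)\to0$.
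\item $\mu$ forgets its past.
\item $\mu$ is driven by innovations.
\end{enumerate}
Moreover, for every ergodic $\mu$, almost surely,
\begin{equation}\label{eq:oracle}
\limsup_{N,T\to\infty}\frac1T\AW(\mu_{1:T},\hmu_{1:T})\le 2\inf\big\{\lAW(\mu,\nu):\nu\text{ is driven by innovations}\big\}.
\end{equation}
\end{theorem}

In particular, whenever some method that fits finite Markov models, or other models driven by innovations, is consistent in $\lAW$, so is the adapted empirical chain. The results are qualitative: we do not obtain rates.

Wiener \cite{Wiener} asked which stationary processes can be transformed into an i.i.d.\ sequence, and recovered from it, using only present and past values. This is the nonlinear version of Wold's decomposition. Triviality of the remote past is necessary but not sufficient; see \cite{Ro59,Ro09}. For atomless kernels, the adapted Wasserstein distance provides the exact condition.

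\begin{theorem}[Wiener's coding problem]\label{thm:wiener}
Let $X\sim\mu$ be stationary and assume that $\kappa_\mu(X_{\le0})$ is almost surely atomless. Then $\mu$ forgets its past if and only if there are Borel maps $H$ and $F$ such that
\[ U_t:=H(X_{\le t}),\ t\in\Z,\ \text{ are i.i.d.\ uniform, and }\quad X_t=F(U_{\le t})\ \text{ almost surely.} \]
\end{theorem}

Consequently, any two processes that have atomless kernels and forget their past are isomorphic through a stationary code which is causal in both directions. Theorem~\ref{thm:wiener} applies to an arbitrary process once an independent i.i.d.\ uniform sequence is adjoined to it.

Our last result shows that the class in Theorem~\ref{thm:long} cannot be replaced by all factors of i.i.d.\ sequences, whatever estimator is used.

\begin{theorem}[Anticipating factors]\label{thm:impossible}
Consider any estimator, that is, a sequence of measurable maps $\Theta_N\colon K^N\to\Prob(K^\N)$. Assume that $\lAW(\mu,\Theta_N(X_{1:N}))\to0$ in probability whenever $\mu$ is driven by innovations. Then this convergence fails for some process of the form $X_t=F((U_{t+s})_{s\in\Z})$ with $U$ i.i.d.
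\end{theorem}

\begin{example}\label{ex:models}
The following processes satisfy the conditions of Theorem~\ref{thm:long}. Proofs are given in Section~\ref{sec:aux}.
\begin{enumerate}[(a)]
\item Stationary solutions of $X_t=f(X_{t-1},U_t)$, with $U$ i.i.d., for which $X_t$ is a function of $U_{\le t}$. This includes $X_t=(X_{t-1}+B_t)/2$, which is not strongly mixing.
\item Purely nondeterministic stationary Gaussian sequences, mapped into $(0,1)$ by a homeomorphism. This includes fractional Gaussian noise with long memory.
\item Weakly mixing stationary Markov chains whose kernel has a density with respect to the invariant distribution.
\end{enumerate}
\end{example}

\subsection{Connection with existing literature}

\subsubsection{Estimation in adapted Wasserstein distance}
The discretization $\varphi$, and the use of empirical transition frequencies for Markov processes, come from \cite{BBBW}. Later work treats unbounded state spaces \cite{AH}, smoothing \cite{Hou,LPW} and smooth densities \cite{AHP}. Mirmominov and Wiesel \cite{MW} allow dependent observations under a mixing condition. All of these works fix the horizon. Bi-causal transport between finite stationary Markov chains is studied in \cite{OMN}. Our Lemma~\ref{lem:nested} is a variant of the theorem that Hellwig's information topology coincides with the adapted weak topology \cite{BBBE}.

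\subsubsection{Sampling and forecasting}
Consistent estimation of the next step of an arbitrary stationary ergodic process goes back to Ornstein \cite{Or78}; see \cite{Algoet,MYA} for general state spaces. These results concern the weak topology, which for $T\ge2$ does not control multistage problems. Theorem~\ref{thm:long} is modelled on \cite{OW}. Definition~\ref{def:forget} is the adapted form of Ornstein's very weak Bernoulli property, and Lemma~\ref{lem:blocks} corresponds to almost block independence. We refer to \cite{Shields} for both notions.

\subsubsection{Filtrations and one-sided isomorphisms}
Vershik's standardness criterion uses iterated Kantorovich metrics to decide whether a filtration with atomless increments is generated by independent variables; see \cite{Vershik}, and \cite{BMMS} for stationary processes. It does not produce a stationary code. The closest predecessor of Theorem~\ref{thm:wiener} is the theorem of Hoffman and Rudolph \cite{HR}. They characterize, by a very weak Bernoulli condition on trees, the uniformly $p$-to-one endomorphisms that are isomorphic to a one-sided Bernoulli shift. In our terms, their kernels are uniform on $p$ points.

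We follow them in working with one-sided joinings, and we use the Baire category approach to isomorphism theorems of Burton and Rothstein \cite{BR}. The ingredients for atomless kernels are Lemmas~\ref{lem:nested} and~\ref{lem:copy}. For a finite horizon, denseness of bi-adapted maps is proved in \cite{BPS}. We are not aware of an earlier necessary and sufficient condition in the atomless stationary case.

\subsection{Organization of the paper}
Section~\ref{sec:notation} shows that convergence of one-step predictions controls the adapted Wasserstein distance. Theorem~\ref{thm:forecast} is proved in Section~\ref{sec:forecast} and Theorem~\ref{thm:wiener} in Section~\ref{sec:wiener}. Section~\ref{sec:long} uses both sections to prove Theorem~\ref{thm:long}. Section~\ref{sec:impossible} contains the proof of Theorem~\ref{thm:impossible}, and Section~\ref{sec:aux} treats the examples.

\section{Notation and preparations}\label{sec:notation}

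Let $S$ be a compact metric space. We equip $\Prob(S)$ with the first Wasserstein distance and write $p(f)=\int f\,dp$. The space of pasts $S^-:=S^{\{\dots,-1,0\}}$ carries the metric $\sum_{t\le0}2^t\,\mathrm{dist}(z_t,z'_t)$. Every past $Z_{\le t}$ is regarded as an element of $S^-$, and $zy\in S^-$ is obtained by appending $y\in S$ to $z\in S^-$. The left shift is denoted by $\theta$.

For a stationary law $\nu$ on $S^\Z$ and $Z\sim\nu$, we call $(Z_{\le0},\kappa_\nu(Z_{\le0}))$ the \emph{prediction pair} of $\nu$. Stationary laws converge \emph{predictively} if their prediction pairs converge in law. Kernels are merely Borel, and the following standard lemma allows us to treat them as if they were continuous.

\begin{lemma}\label{lem:graph}
Let $\zeta$ be a random element of a compact metric space $A$. Let $(C,d_C)$ be a compact convex subset of a Euclidean space, or $\Prob(S)$, and let $g\colon A\to C$ be Borel.
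\begin{enumerate}[(i)]
\item For every $\varepsilon>0$ there is a continuous $G\colon A\to C$ with $E\,d_C(g(\zeta),G(\zeta))\le\varepsilon$.
\item Let $(\zeta_n,\chi_n)$ be random elements of $A\times C$ with $\zeta_n\to\zeta$ in law. Then $(\zeta_n,\chi_n)\to(\zeta,g(\zeta))$ in law if and only if for every $\varepsilon>0$ there is a $G$ as in (i) with
\[ \limsup_n E\,d_C(\chi_n,G(\zeta_n))\le\varepsilon. \]
If every $\zeta_n$ has the law of $\zeta$, this is equivalent to $E\,d_C(\chi_n,g(\zeta_n))\to0$.
\item If $C=\Prob(S)$, it suffices to verify the condition in (ii) for the real variables $\chi_n(f)$ and $g(\zeta)(f)$, with $f$ in a dense subset of $C(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), approximate $g$ uniformly by a Borel map with finitely many values. Choose compact subsets of its level sets that together carry almost all the mass. Then form convex combinations of the values, using a continuous partition of unity whose members equal one on the respective compact sets.

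In (ii), necessity holds because $(a,c)\mapsto d_C(c,G(a))$ is bounded and continuous. For sufficiency, note that $(\zeta_n,G(\zeta_n))\to(\zeta,G(\zeta))$ in law, test against Lipschitz functions, and let $\varepsilon\to0$. The last assertion follows from the triangle inequality.

In (iii), the same argument gives convergence in law of $(\zeta_n,\chi_n(f_1),\dots,\chi_n(f_r))$ for any finitely many $f_i$, and this determines the limit.
\end{proof}

We next recall nested distributions. Let $\mathcal N_0$ be a one-point space, and let $\mathcal N_j:=\Prob(K\times\mathcal N_{j-1})$ carry the Wasserstein distance $d_j$ for the metric $|\cdot|+d_{j-1}$. These spaces are compact. Fix a continuous map $o\colon S\to K$; when $S=K$ we always take the identity. For an $S$-valued process $Z$ adapted to a filtration $(\F_t)$, let $I_{t,0}$ be the point of $\mathcal N_0$ and put
\[ I_{t,j}:=\law\big((o(Z_{t+1}),I_{t+1,j-1})\mid\F_t\big)\in\mathcal N_j. \]
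For $Z\sim\alpha\in\Prob(K^T)$, with its own filtration and trivial $\F_0$, we write $I(\alpha):=I_{0,T}$. The dynamic programming principle \cite{PP,BBLZ,BBP} states that
\begin{equation}\label{eq:dpp}
\AW(\alpha,\alpha')=d_T(I(\alpha),I(\alpha')).
\end{equation}
If $Z\sim\nu$ is stationary and carries its own filtration, then $I_{t,j}=I^\nu_j(Z_{\le t})$. Here $I_j^\nu(z)$ is the law of $(o(y),I^\nu_{j-1}(zy))$ for $y\sim\kappa_\nu(z)$. When $S=K$, we have $I^\nu_T(z)=I(\nu^z_{1:T})$.

\begin{lemma}\label{lem:nested}
Let $Z\sim\nu$ be stationary. For each $n$ let $(Z^n_t)_{t\in\Z}$ be adapted to a filtration $(\F^n_t)$, with nested distributions $I^n_{t,j}$, and put $p^n_t:=\law(Z^n_{t+1}\mid\F^n_t)$. Assume that, for every $t\ge0$, the pair $(Z^n_{\le t},p^n_t)$ converges in law to the prediction pair of $\nu$. Then, for all $t,j\ge0$,
\[ (Z^n_{\le t},I^n_{t,j})\to(Z_{\le0},I^\nu_j(Z_{\le0}))\quad\text{in law.} \]
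\end{lemma}

\begin{proof}
The case $j=0$ is clear. Assume the claim for $j-1$ and all $t$. Choose a continuous $G\colon S^-\to\mathcal N_{j-1}$ with $E\,d_{j-1}(I^\nu_{j-1}(Z_{\le0}),G(Z_{\le0}))\le\varepsilon$. Let $\Psi(z,p)$ be the law of $(o(y),G(zy))$ for $y\sim p$. The map $\Psi$ is continuous, and
\[ d_j\big(I^n_{t,j},\Psi(Z^n_{\le t},p^n_t)\big)\le E\big[d_{j-1}\big(I^n_{t+1,j-1},G(Z^n_{\le t+1})\big)\,\big|\,\F^n_t\big]. \]
By the induction hypothesis, the expectation of the right-hand side has limit at most $\varepsilon$. In the same way, using stationarity,
\[ E\,d_j\big(I^\nu_j(Z_{\le0}),\Psi(Z_{\le0},\kappa_\nu(Z_{\le0}))\big)\le\varepsilon. \]
By assumption, $(Z^n_{\le t},\Psi(Z^n_{\le t},p^n_t))$ converges in law to $(Z_{\le0},\Psi(Z_{\le0},\kappa_\nu(Z_{\le0})))$. Testing against Lipschitz functions and letting $\varepsilon\to0$ completes the induction.
\end{proof}

\begin{lemma}\label{lem:finitepast}
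Let $\nu_n\to\mu$ predictively on $K^\Z$, let $t_n\to\infty$, and let $Y^n\sim\nu_n$ and $X\sim\mu$. Then, for every $L$,
\[ \Big(Y^n_{\le t_n},\,I\big(\law(Y^n_{t_n+1:t_n+L}\mid Y^n_{1:t_n})\big)\Big)\to\big(X_{\le0},I^\mu_L(X_{\le0})\big)\quad\text{in law.} \]
\end{lemma}

\begin{proof}
Put $Z^n_s:=Y^n_{t_n+s}$ if $t_n+s\ge1$ and $Z^n_s:=0$ otherwise, and let $(\F^n_s)$ be the filtration of $Z^n$. For $s\ge0$, the distance between $Z^n_{\le s}$ and $Y^n_{\le t_n+s}$ tends to zero uniformly. Hence $Z^n_{\le s}\to X_{\le0}$ in law. For $f\in C(K)$ and $h\in C(K^-)$, Jensen's inequality and stationarity give
\begin{align*}
E\big|E[f(Z^n_{s+1})\mid\F^n_s]-h(Z^n_{\le s})\big|
&\le E\big|\kappa_{\nu_n}(Y^n_{\le0})(f)-h(Y^n_{\le0})\big|+o(1)\\
&\to E\big|\kappa_\mu(X_{\le0})(f)-h(X_{\le0})\big|.
\end{align*}
By Lemma~\ref{lem:graph}, the hypothesis of Lemma~\ref{lem:nested} holds, and that lemma gives the claim.
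\end{proof}

For $\beta\in\Prob(K^L)$, let $\beta^\infty$ be the law of a sequence of independent blocks with law $\beta$. For stationary $X\sim\mu$, define
\[ \rho(\mu,\beta):=\frac1L E\big[\AW(\mu^{X_{\le0}}_{1:L},\beta)\big],\qquad \rho(\mu):=\inf_{L\ge1}\ \inf_{\beta\in\Prob(K^L)}\rho(\mu,\beta). \]

\begin{lemma}\label{lem:blocks}
Let $\mu$ be a stationary law on $K^\Z$.
\begin{enumerate}[(i)]
\item If $\nu_n\to\mu$ predictively and $T_n\to\infty$, then
\[ \frac1{T_n}\AW\big((\nu_n)_{1:T_n},\beta^\infty_{1:T_n}\big)\to\rho(\mu,\beta). \]
In particular, $\lAW(\mu,\beta^\infty)=\rho(\mu,\beta)$.
\item $\mu$ forgets its past if and only if $\rho(\mu)=0$.
\item For every stationary $\nu$ we have $\rho(\mu)\le\lAW(\mu,\nu)+\rho(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $\alpha\in\Prob(K^\N)$ and $Y\sim\alpha$,
\begin{equation}\label{eq:blocks}
\AW(\alpha_{1:JL},\beta^\infty_{1:JL})=\sum_{j=0}^{J-1}E\Big[\AW\big(\law(Y_{jL+1:(j+1)L}\mid Y_{1:jL}),\beta\big)\Big].
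\end{equation}
Indeed, by backward induction over $j$, the value function of the dynamic program at time $jL$ does not depend on the past of the second process. Its expectation is therefore unaffected by the coupling of the preceding block, and the blocks can be optimized separately. Note also that $\AW(\alpha_{1:T},\alpha'_{1:T})$ is nondecreasing in $T$ with increments at most $\sqrt d$. So horizons may be rounded to multiples of $L$.

(i) Let $a_{n,j}$ be the $j$-th summand in \eqref{eq:blocks} when $\alpha$ is the law of $\nu_n$ on positive times. By Lemma~\ref{lem:finitepast} and \eqref{eq:dpp}, $a_{n,j_n}\to L\rho(\mu,\beta)$ whenever $j_n\to\infty$. With $J_n=\lfloor T_n/L\rfloor$, the convergence is thus uniform over $\sqrt{J_n}\le j\le J_n$. As the summands are bounded, their averages converge too.

(ii) If $\mu$ forgets its past, take $\beta=\mu^{x'}_{1:L}$ with $L$ large and a suitable past $x'$. Conversely, apply \eqref{eq:blocks} to $\alpha=\mu^{X_{\le0}}$ and take expectations. By stationarity, each summand equals $L\rho(\mu,\beta)$. The triangle inequality then bounds the upper limit in Definition~\ref{def:forget} by $2\rho(\mu,\beta)$.

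(iii) This follows from (i) and the triangle inequality for $\lAW$.
\end{proof}

\section{Proof of Theorem \ref{thm:forecast}}\label{sec:forecast}

Throughout, $X\sim\mu$ is stationary and $N$ is large, so that $k\le\log_2N$. For $n\in\Z$, the \emph{context} at time $n$ is $c_n:=(\varphi(X_{n-k+1}),\dots,\varphi(X_n))$. There are at most $\sqrt N$ possible contexts. For $k\le n\le N$, the context $c_n$ equals the block $\xi_{n-k+1:n}$.

Among the indices $1,\dots,N+k+1$ of one period of $\xi$, call $k,\dots,N-1$ \emph{regular}. The remaining $2k+1$ indices are irregular. Let $\mathcal R(w)$ be the set of regular $n$ with $c_n=w$, and call $w$ \emph{frequent} if $|\mathcal R(w)|\ge N^{1/4}$.

\begin{lemma}\label{lem:onestep}
Let $f\in C(K)$ and $h\in C(K^-)$, and put $e(x):=|\kappa_\mu(x_{\le0})(f)-h(x_{\le0})|$ for $x\in K^\Z$. There are uniformly bounded random variables $\delta_N$, tending to zero almost surely, such that
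\[ |\hP(w)(f)-h(y)|\le\delta_N+\frac1{|\mathcal R(w)|}\sum_{n\in\mathcal R(w)}e(\theta^nX) \]
for every frequent $w$ and every $y\in K^-$ whose last $k$ entries are mapped to $w$ by $\varphi$.
\end{lemma}

\begin{proof}
The irregular indices make up a fraction at most $(2k+1)N^{-1/4}$ of the occurrences of $w$, and $f$ is uniformly continuous. So $\hP(w)(f)$ differs from the average of $f(X_{n+1})$ over $\mathcal R(w)$ by a deterministic $o(1)$. By uniform continuity of $h$, also $h(y)-h(X_{\le n})=o(1)$ uniformly over $n\in\mathcal R(w)$.

It remains to bound the average of $D_n:=f(X_{n+1})-\kappa_\mu(X_{\le n})(f)$ over $\mathcal R(w)$. The successive times $n\ge k$ with $c_n=w$ are stopping times. Along them, the $D_n$ form bounded martingale differences; we set them to zero after the last such time. By Azuma's inequality, the average of the first $r$ terms exceeds $\varepsilon$ in absolute value with probability at most $2e^{-c\varepsilon^2r}$, where $c>0$ depends only on $f$. A union bound over $w$ and $N^{1/4}\le r\le N$ gives $2N^{3/2}\exp(-c\varepsilon^2N^{1/4})$. This is summable in $N$, and the Borel--Cantelli lemma applies.
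\end{proof}

The simulated chain leaves the observed path, so we must show that it avoids the contexts at which $\hP$ is inaccurate. This rests on a maximal inequality. For bounded measurable $g\ge0$ on $K^\Z$, put
\[ M_Ng(X):=\max_J\frac{\sum_{n\in J}1_{\{c_n=c_0\}}\,g(\theta^nX)}{\sum_{n\in J}1_{\{c_n=c_0\}}}, \]
where $J$ runs over the integer intervals that contain $0$ and have at most $N$ elements. Taking the interval $\{k,\dots,N\}$ shows that
\begin{equation}\label{eq:dominate}
\frac1{|\mathcal R(c_n)|}\sum_{i\in\mathcal R(c_n)}g(\theta^iX)\le2M_Ng(\theta^nX)\quad\text{if }k\le n\le N\text{ and }c_n\text{ is frequent.}
\end{equation}

\begin{lemma}\label{lem:maximal}
The following hold.
\begin{enumerate}[(i)]
\item $\|M_Ng\|_{L^2(\mu)}\le4\|g\|_{L^2(\mu)}$.
\item There are sets $A_N\subset K^\Z$ with $\mu(A_N)\to0$ such that $c_n$ is frequent whenever $k\le n\le N$ and $\theta^nX\notin A_N$.
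\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $u>0$, an integer $Q$ and a context $w$. The times $n\in[1,Q]$ with $c_n=w$ and $M_Ng(\theta^nX)>u$ are covered by intervals on which the average of $g$ over the occurrences of $w$ exceeds $u$. Choose a subfamily with the same union that covers no point more than twice. Summing over $w$, we find
\[ \big|\{n\in[1,Q]:M_Ng(\theta^nX)>u\}\big|\le\frac2u\sum_{n=1-N}^{Q+N}g(\theta^nX). \]
Take expectations, divide by $Q$ and let $Q\to\infty$. This gives $\mu(M_Ng>u)\le2u^{-1}\int g\,d\mu$. Applied to $g1_{\{g>u/2\}}$, it yields $\mu(M_Ng>u)\le4u^{-1}\int_{\{g>u/2\}}g\,d\mu$. Now integrate against $2u\,du$.

(ii) Put $q:=\lfloor N/3\rfloor$. Let $A_N$ be the event that $c_0$ occurs fewer than $2N^{1/4}$ times in $[-q,0]$ or fewer than $2N^{1/4}$ times in $[0,q]$. Among $q$ consecutive times, only the first $2N^{1/4}$ and the last $2N^{1/4}$ occurrences of each context can satisfy $\theta^nX\in A_N$. By stationarity, $\mu(A_N)\le4N^{3/4}/q$. For $k\le n\le N$, one of the intervals $[n-q,n]$ and $[n,n+q]$ lies in $[k,N]$. Since $N$ is the only irregular index there, the claim follows.
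\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forecast}]
We simulate $\hnu$ as follows. Put $n_0:=N$. Given $X$ and $n_0,\dots,n_t$, let $w_t:=\xi_{n_t-k+1:n_t}$, and choose $n_t'$ uniformly among the indices in one period at which the block $w_t$ ends. Put $n_{t+1}:=n'_t+1$, reduced modulo the period. Let $Z^N_t:=X_{N+t}$ for $t\le0$ and $Z^N_t:=\xi_{n_t}$ for $t\ge1$, and let $(\F^N_t)$ be the filtration of $Z^N$. For $t\ge0$, the last $k$ entries of $Z^N_{\le t}$ are mapped to $w_t$ by $\varphi$, and $\law(Z^N_{t+1}\mid\F^N_t)=\hP(w_t)$.

\begin{enumerate}[(a)]
\item Let $\Omega_t$ be the event that $k\le n_t\le N$ and $c_{n_t}$ is frequent. We claim that $P[\Omega_t]\to1$ and that, for every uniformly bounded sequence $g_N\ge0$,
\begin{equation}\label{eq:contiguity}
\limsup_NE[g_N(\theta^{n_t}X)]\le8^t\limsup_N\|g_N\|_{L^2(\mu)}.
\end{equation}
For $t=0$ this follows from stationarity and Lemma~\ref{lem:maximal}(ii). Assume it for $t$. On $\Omega_t$, the index $n'_t$ is regular with conditional probability $1-o(1)$, and in that case it is uniform on $\mathcal R(c_{n_t})$. Thus $P[k\le n_{t+1}\le N]\to1$, and \eqref{eq:dominate} gives
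\[ E[g_N(\theta^{n_{t+1}}X)]\le o(1)+2E[M_N(g_N\circ\theta)(\theta^{n_t}X)]. \]
Now \eqref{eq:contiguity} for $t$ and Lemma~\ref{lem:maximal}(i) yield \eqref{eq:contiguity} for $t+1$. Choosing $g_N=1_{A_N}$ shows that $P[\Omega_{t+1}]\to1$.

\item Let $f,h,e$ be as in Lemma~\ref{lem:onestep}. That lemma, \eqref{eq:dominate}, \eqref{eq:contiguity} and Lemma~\ref{lem:maximal}(i) give
\[ \limsup_NE\big|\hP(w_t)(f)-h(Z^N_{\le t})\big|\le8^{t+1}\|e\|_{L^2(\mu)}. \]
For fixed $f$, the right-hand side is arbitrarily small for suitable $h$. By Lemma~\ref{lem:graph}, if $Z^N_{\le t}\to X_{\le0}$ in law, then $(Z^N_{\le t},\hP(w_t))$ converges in law to the prediction pair of $\mu$. This in turn implies $Z^N_{\le t+1}\to X_{\le0}$ in law. As $Z^N_{\le0}$ has the law of $X_{\le0}$, induction shows that the hypothesis of Lemma~\ref{lem:nested} holds.

\item By Lemma~\ref{lem:nested} and the last assertion of Lemma~\ref{lem:graph}(ii),
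\[ E\,d_T\big(I(\hnu_{1:T}),I^\mu_T(X_{\le N})\big)\to0. \]
Lemma~\ref{lem:finitepast}, with $\nu_n=\mu$, shows in the same way that
\[ E\,d_T\big(I(\law(X_{N+1:N+T}\mid X_{1:N})),I^\mu_T(X_{\le N})\big)\to0. \]
The theorem follows from \eqref{eq:dpp}.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem \ref{thm:wiener}}\label{sec:wiener}

Let $\mu$ and $\nu$ be stationary laws on compact state spaces. Denote by $\mathcal C(\mu,\nu)$ the set of their couplings $(X,Y)$ such that, for all $t\in\Z$,
\begin{equation}\label{eq:joining}
\law(X_{t+1}\mid X_{\le t},Y_{\le t})=\kappa_\mu(X_{\le t}),\qquad\law(Y_{t+1}\mid X_{\le t},Y_{\le t})=\kappa_\nu(Y_{\le t}).
\end{equation}
Let $\mathcal J(\mu,\nu)$ be the subset of stationary couplings. It contains $\mu\otimes\nu$.

Both sets are convex and weakly compact. To see this, write the first condition in \eqref{eq:joining} as
\[ E\big[h(X_{\le t},Y_{\le t})\big(f(X_{t+1})-\kappa_\mu(X_{\le t})(f)\big)\big]=0\quad\text{for all continuous }f,h. \]
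The left-hand side is linear in the coupling. It is also continuous, because the marginal $\mu$ is fixed and $\kappa_\mu(\cdot)(f)$ is an $L^1(\mu)$-limit of continuous functions. The second condition is symmetric.

\begin{lemma}\label{lem:joining}
Let $\mu$ and $\eta$ be stationary laws on $K^\Z$ and $S^\Z$, let $o\colon S\to K$ be continuous, and let $\beta\in\Prob(K^L)$. Then there is a coupling $(X,Z)$ in $\mathcal J(\mu,\eta)$ with
\[ E|X_0-o(Z_0)|\le\rho(\mu,\beta)+\frac1LE\,d_L\big(I^\eta_L(Z_{\le0}),I(\beta)\big). \]
\end{lemma}

\begin{proof}
For $1\le j\le L$ and pasts $x,z$, choose in a Borel way a coupling $\gamma_j(x,z)$ of $\kappa_\mu(x)$ and $\kappa_\eta(z)$ such that
\[ \int\Big(|x_1-o(z_1)|+d_{j-1}\big(I^\mu_{j-1}(xx_1),I^\eta_{j-1}(zz_1)\big)\Big)\,d\gamma_j(x,z)=d_j\big(I^\mu_j(x),I^\eta_j(z)\big). \]
To obtain it, select an optimal coupling of $I^\mu_j(x)$ and $I^\eta_j(z)$ measurably \cite[Corollary 5.22]{Villani}. Then draw $x_1$ and $z_1$ from their conditional laws given their images in $K\times\mathcal N_{j-1}$.

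Start with independent pasts at time $0$ and apply $\gamma_L,\dots,\gamma_1$ periodically. The resulting law lies in $\mathcal C(\mu,\eta)$. By telescoping, the expected cost of the $L$ steps following a time $t\in\{0,L,2L,\dots\}$ is $E\,d_L(I^\mu_L(X_{\le t}),I^\eta_L(Z_{\le t}))$. Both pasts have their stationary laws. So the triangle inequality through $I(\beta)$ bounds this cost by $L$ times the right-hand side in the lemma. Any weak limit point of the Ces\`aro averages of the shifts of this law has the required properties.
\end{proof}

From now on, $K'$ is a cube of any dimension, and $\nu$ is a stationary law on $(K')^\Z$ whose kernel is almost surely atomless. A \emph{causal function} of $Y\sim\nu$ is a process $W_t=G(Y_{\le t})$ with $G$ Borel. The next lemma shows that $Y$ contains enough randomness to imitate any element of $\mathcal J(\mu,\nu)$, including its one-step predictions.

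\begin{lemma}\label{lem:copy}
Let $\mu$ be stationary on $K^\Z$ and let $\pi\in\mathcal J(\mu,\nu)$. Then there are $K$-valued causal functions $W^n$ of $Y\sim\nu$ such that $\law(W^n,Y)\to\pi$ predictively.
\end{lemma}

\begin{proof}
Let $R$ be i.i.d.\ uniform on the circle $\mathbb T=\mathbb R/\Z$ and independent of $Y$. Let $(\F_t)$ be the filtration of $(Y,R)$. For a causal function $W$ of $(Y,R)$, we consider the pair
\begin{equation}\label{eq:pair}
\Big((W,Y)_{\le0},\ \law\big((W_1,Y_1)\mid\F_0\big)\Big).
\end{equation}
We make three successive approximations. As convergence in law is metrizable, a diagonal argument then proves the lemma.

\begin{enumerate}[(a)]
\item \emph{Rare restarts.} Split $R_t$ into three independent uniform variables $R^1_t,R^2_t,R^3_t$. By \eqref{eq:joining}, we may write
\[ \kappa_\pi(x,y)(dx_1,dy_1)=\kappa_\nu(y)(dy_1)\,q(x,y,y_1)(dx_1) \]
for a kernel $q$. For each $s\in\Z$, define a path $W^{(s)}$ as follows, using sampling maps that do not depend on $s$. Use $R^1_s$ to draw $W^{(s)}_{\le s}$ from the conditional law under $\pi$ of $X_{\le s}$ given $Y_{\le s}$. For $t\ge s$, use $R^2_{t+1}$ to draw $W^{(s)}_{t+1}$ from $q(W^{(s)}_{\le t},Y_{\le t},Y_{t+1})$. Then
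\[ \law\big((W^{(s)}_{t+1},Y_{t+1})\mid\F_t\big)=\kappa_\pi\big((W^{(s)},Y)_{\le t}\big)\quad\text{for }t\ge s, \]
and hence $(W^{(s)},Y)\sim\pi$.

For $p>0$, let $s(t)$ be the last time $s<t$ with $R^3_s<p$, and put $W_t:=W_t^{(s(t))}$. This is a causal function of $(Y,R)$. The time $s(1)$ is $\F_0$-measurable, and it is independent of $Y$ and of all the paths $W^{(s)}$. Therefore
\[ \Big((W^{(s(1))},Y)_{\le0},\ \law\big((W_1,Y_1)\mid\F_0\big)\Big) \]
has exactly the law of the prediction pair of $\pi$. Moreover $W_t=W_t^{(s(1))}$ for $s(1)<t\le0$, and $s(1)\to-\infty$ in probability as $p\to0$. So \eqref{eq:pair} converges in law to the prediction pair of $\pi$.

\item \emph{Continuous codes.} Write $W_t=G((Y,R)_{\le t})$, and approximate $G$ in $L^1$ by continuous maps $G'$ using Lemma~\ref{lem:graph}(i). The corresponding pairs \eqref{eq:pair} converge in probability. For the second component, this holds because the Wasserstein distance between the two conditional laws is at most $E[\,|G-G'|((Y,R)_{\le1})\mid\F_0]$. We may thus assume that $G$ is continuous. Then \eqref{eq:pair} is a continuous function of the prediction pair of $(Y,R)$.

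\item \emph{Extracting $R$ from $Y$.} Fix a Borel isomorphism $\iota\colon K'\to[0,1]$ and put
\[ V_t:=\kappa_\nu(Y_{\le t-1})\big(\{y:\iota(y)\le\iota(Y_t)\}\big),\qquad R^{[n]}_t:=nV_t\bmod1. \]
Since the kernel is atomless, $V_t$ is uniform and independent of $Y_{\le t-1}$. In particular, $V$ is i.i.d. For bounded measurable $h$ and integers $j_{-r},\dots,j_0$ that are not all zero, the Riemann--Lebesgue lemma applied to $E[h(Y_{\le0})\mid V_{-r:0}]$ gives
\[ E\Big[h(Y_{\le0})\exp\Big(2\pi i\,n\sum_{t=-r}^0j_tV_t\Big)\Big]\to0\quad\text{as }n\to\infty. \]
Hence $(Y,R^{[n]})_{\le0}\to(Y,R)_{\le0}$ in law. The same argument, applied conditionally on $Y_{\le0}$, shows that almost surely
\[ \law\big((Y_1,R^{[n]}_1)\mid Y_{\le0}\big)\to\kappa_\nu(Y_{\le0})\otimes\mathrm{Leb}. \]
The processes $(Y,R^{[n]})$ and $Y$ have the same filtration. By Lemma~\ref{lem:graph}(ii), $\law(Y,R^{[n]})\to\law(Y,R)$ predictively.

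Finally, $W^n_t:=G((Y,R^{[n]})_{\le t})$ is a causal function of $Y$, and $(W^n,Y)$ also has the filtration of $Y$. By continuity of $G$, the prediction pairs of $(W^n,Y)$ converge in law to \eqref{eq:pair}.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:factor}
Assume that $\mu$ forgets its past and that $\nu$ has an atomless kernel. Then the couplings $(X,Y)$ for which $X$ is a causal function of $Y$ form a dense $G_\delta$ subset of $\mathcal J(\mu,\nu)$.
\end{proposition}

\begin{proof}
For $\pi\in\mathcal J(\mu,\nu)$, let $\Delta(\pi)$ be the infimum of $E_\pi|X_0-G(Y_{\le0})|$ over continuous $K$-valued $G$. The function $\Delta$ is upper semicontinuous. By Lemma~\ref{lem:graph}(i), the infimum is the same over Borel $G$. So $\Delta(\pi)=0$ if and only if $X$ is a causal function of $Y$ under $\pi$. By Baire's theorem, it suffices to show that each of the open sets $\{\Delta<\delta\}$, $\delta>0$, is dense.

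Fix $\pi\in\mathcal J(\mu,\nu)$ and $\varepsilon>0$. By Lemma~\ref{lem:blocks}(ii), there is $\beta\in\Prob(K^L)$ with $\rho(\mu,\beta)<\varepsilon$. Take $W^n$ from Lemma~\ref{lem:copy}, put $Z^n:=(W^n,Y)$ and $\eta_n:=\law(Z^n)$, and let $o(x,y):=x$. Induction on $j$ and \eqref{eq:joining} show that $I^\pi_j(X_{\le0},Y_{\le0})=I^\mu_j(X_{\le0})$ holds $\pi$-almost surely. Lemma~\ref{lem:nested} therefore gives
\[ \frac1LE\,d_L\big(I^{\eta_n}_L(Z^n_{\le0}),I(\beta)\big)\to\rho(\mu,\beta). \]
For large $n$, Lemma~\ref{lem:joining} thus provides a coupling $(X,Z^n)$ in $\mathcal J(\mu,\eta_n)$ with $E|X_0-W^n_0|\le2\varepsilon$.

As $Z^n$ and $Y$ have the same filtration, $\pi_n:=\law(X,Y)$ belongs to $\mathcal J(\mu,\nu)$, and $\Delta(\pi_n)\le2\varepsilon$. Consider the Wasserstein distance for the metric $\sum_{t\in\Z}2^{-|t|}(|x_t-x_t'|+|y_t-y_t'|)$. In this distance, $\pi_n$ is within $6\varepsilon$ of $\eta_n$, and $\eta_n\to\pi$. Since $\varepsilon$ is arbitrary, $\pi$ lies in the closure of $\{\Delta<\delta\}$.
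\end{proof}

\begin{lemma}\label{lem:innovation}
A stationary law $\mu$ forgets its past if and only if it is driven by innovations.
\end{lemma}

\begin{proof}
Let $\lambda$ be the law of an i.i.d.\ uniform sequence. If $\mu$ forgets its past, Proposition~\ref{prop:factor} yields a coupling $(X,U)$ in $\mathcal J(\mu,\lambda)$ with $X_t=F(U_{\le t})$. The condition in Definition~\ref{def:innovation} then follows from \eqref{eq:joining}.

Conversely, let $X_t=F(U_{\le t})$ be as in Definition~\ref{def:innovation}. Let $U'$ agree with $U$ at positive times and be an independent copy at the other times. Put $X'_t:=F(U'_{\le t})$. For $t\ge0$, given $(U,U')_{\le t}$, the variables $X_{t+1}$ and $X'_{t+1}$ have laws $\kappa_\mu(X_{\le t})$ and $\kappa_\mu(X'_{\le t})$. So, given $(U,U')_{\le0}$, the pair $(X,X')_{1:T}$ is a bi-causal coupling of $\mu^{X_{\le0}}_{1:T}$ and $\mu^{X'_{\le0}}_{1:T}$. The two pasts are independent. By stationarity and martingale convergence,
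\[ E|X_t-X'_t|\le2E\big|X_t-E[X_t\mid U_{1:t}]\big|\to0\quad\text{as }t\to\infty. \]
Hence $\mu$ forgets its past.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wiener}]
If $H$ and $F$ exist, then $X$ and $U$ generate the same filtration. So $\mu$ is driven by innovations, and it forgets its past by Lemma~\ref{lem:innovation}.

Conversely, assume that $\mu$ forgets its past. Then both $\mu$ and $\lambda$ forget their past and have atomless kernels. Apply Proposition~\ref{prop:factor} twice, the second time with the roles of $\mu$ and $\lambda$ exchanged. This gives two dense $G_\delta$ subsets of the nonempty compact metrizable space $\mathcal J(\mu,\lambda)$. Under any coupling in their intersection, $X$ is a causal function of $U$ and $U$ is a causal function of $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:long}}\label{sec:long}

\begin{lemma}\label{lem:ergodic}
If $\mu$ is ergodic, then almost surely $\hmu\to\mu$ predictively.
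\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:forecast}. Given the sample, let $Y\sim\hmu$, and write $\widehat E$ for expectation over $Y$. The block $w:=Y_{-k+1:0}$ is distributed as the block of $\xi$ ending at a uniformly chosen index, and $\kappa_{\hmu}(Y_{\le0})=\hP(w)$. At most $2k+1+N^{3/4}=o(N)$ indices are irregular or have a context that is not frequent.

Let $f,h,e$ be as in Lemma~\ref{lem:onestep}. By uniform continuity and the ergodic theorem, almost surely,
\[ \widehat E[h(Y_{\le0})]=\frac1N\sum_{n=1}^Nh(X_{\le n})+o(1)\to E[h(X_{\le0})]. \]
Averaging the bound of Lemma~\ref{lem:onestep} over the regular indices with frequent context gives, almost surely,
\[ \widehat E\big|\hP(w)(f)-h(Y_{\le0})\big|\le\frac1N\sum_{n=1}^Ne(\theta^nX)+o(1)\to E[e(X)]. \]
Outside one null set, these statements hold for all $f$ and $h$ in countable dense sets. The claim now follows from Lemma~\ref{lem:graph}.
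\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
We start with \eqref{eq:oracle}. Let $\mu$ be ergodic and work on the event of Lemma~\ref{lem:ergodic}. Fix $\beta$ and sequences $N_n,T_n\to\infty$. Apply Lemma~\ref{lem:blocks}(i) to $\nu_n=\widehat\mu^{N_n}$ and to the constant sequence $\mu$. The triangle inequality through $\beta^\infty_{1:T_n}$ gives
\[ \limsup_{n}\frac1{T_n}\AW\big(\mu_{1:T_n},\widehat\mu^{N_n}_{1:T_n}\big)\le2\rho(\mu,\beta). \]
So the left-hand side of \eqref{eq:oracle} is at most $2\rho(\mu)$. If $\nu$ is driven by innovations, then $\rho(\nu)=0$ by Lemmas~\ref{lem:innovation} and~\ref{lem:blocks}(ii). Hence $\rho(\mu)\le\lAW(\mu,\nu)$ by Lemma~\ref{lem:blocks}(iii), and \eqref{eq:oracle} follows.

The equivalence of (c) and (d) is Lemma~\ref{lem:innovation}. If (d) holds, then $\mu$ is a factor of an i.i.d.\ sequence and thus ergodic, so \eqref{eq:oracle} gives (a). Since $\hmu$ is a finite Markov model, (a) implies (b).

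It remains to deduce (c) from (b). Run two copies of a finite Markov model independently until their current blocks coincide, and together from then on. This coupling is bi-causal. By irreducibility and aperiodicity, the meeting time has finite mean. Hence every finite Markov model forgets its past. Under (b), Lemma~\ref{lem:blocks} now gives $\rho(\mu)\le\lAW(\mu,\nu_n)\to0$, so $\mu$ forgets its past.
\end{proof}

\section{Proof of Theorem \ref{thm:impossible}}\label{sec:impossible}

The idea is to announce future coin tosses in the fine digits of the process. Each announcement is encrypted with a key that was displayed long before, so it cannot be detected in a short sample.

\begin{proof}[Proof of Theorem \ref{thm:impossible}]
We may take $d=1$, setting any further coordinates to zero. Let $b_t,r^i_t,v^i_t$, for $t\in\Z$ and $i\ge1$, be independent fair bits. For a sequence $\mathbf M=(M_1,M_2,\dots)$ in $\N\cup\{\infty\}$, put
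\[ s^i_t:=\begin{cases}b_{t+i}+r^i_{t-M_i}\bmod2&\text{if }M_i<\infty,\\ v^i_t&\text{if }M_i=\infty.\end{cases} \]
Let $X_t\in[0,1]$ have the ternary digits $2b_t,2r^1_t,2s^1_t,2r^2_t,2s^2_t,\dots$, and denote the law of $X$ by $\mu_{\mathbf M}$. It is a factor of an i.i.d.\ sequence. For $\mathbf M\in\N^\N$ and $j\ge1$, write $\mathbf M(j):=(M_1,\dots,M_j,\infty,\infty,\dots)$.

\begin{enumerate}[(a)]
\item The law $\mu_{\mathbf M(j)}$ is driven by innovations. Indeed, $X$ is a causal function of the i.i.d.\ sequence $U_t:=(b_{t+j},(r^i_t)_{i\ge1},(v^i_t)_{i>j})$, and $U$ is a causal function of $X$. Infinitely many fair bits can be identified with one uniform variable.

\item If $M_i\ge N$ for all $i>j$, then $\mu_{\mathbf M}$ and $\mu_{\mathbf M(j)}$ have the same marginal on the times $1,\dots,N$. Indeed, the keys $r^i_{t-M_i}$ with $i>j$ and $1\le t\le N$ are distinct bits that enter $X_{1:N}$ nowhere else.

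\item We have $\lAW(\mu_{\mathbf M},\mu_{\mathbf M(j)})\ge1/6$. To see this, consider a bi-causal coupling $(X,X')$ with horizon $T$, and let $M_{j+1}<t\le T-j-1$. The bit $b_{t+j+1}$ is a function of $X_{1:t}$. The corresponding bit $b'_{t+j+1}$ is fair and independent of $X'_{1:t}$, and hence of $(X,X')_{1:t}$ by bi-causality. So the two bits differ with probability $1/2$, and in that case $|X_{t+j+1}-X'_{t+j+1}|\ge1/3$.
\end{enumerate}

Now put $M_1:=1$ and proceed inductively. Given $M_1,\dots,M_j$, by (a) there is $N_j>M_j$ such that, under $\mu_{\mathbf M(j)}$,
\[ P\big[\lAW(\mu_{\mathbf M(j)},\Theta_{N_j}(X_{1:N_j}))<1/12\big]\ge1/2. \]
Put $M_{j+1}:=N_j$. By (b), the displayed event has the same probability under $\mu_{\mathbf M}$. On this event, (c) gives $\lAW(\mu_{\mathbf M},\Theta_{N_j}(X_{1:N_j}))>1/12$. As $N_j\to\infty$, the estimator is not consistent for $\mu_{\mathbf M}$.
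\end{proof}

\section{Auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Example \ref{ex:models}]
\hfill
\begin{enumerate}[(a)]
\item We may take the $U_t$ to be uniform. Given $U_{\le t}$, the law of $X_{t+1}=f(X_t,U_{t+1})$ depends only on $X_t$. So Definition~\ref{def:innovation} is satisfied.

\item By Wold's decomposition, the sequence has the same filtration as its normalized linear innovations, which are i.i.d.\ Gaussian. A homeomorphism of the state space does not change the filtration.

\item Let $\sigma$ be the invariant distribution and $p$ the transition density. Since $\iiint p(x,y)p(x',y)\,d\sigma^{\otimes3}=1$, there is $\delta>0$ for which
\[ O:=\Big\{(x,x'):\int p(x,y)\wedge p(x',y)\,\sigma(dy)\ge\delta\Big\} \]
has positive $\sigma^{\otimes2}$-measure. Start two copies independently. Outside $O$, move them independently. In $O$, use the maximal coupling of one step, with independent residuals. Once they meet, move them together. This coupling is bi-causal.

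Before the meeting, the law of the pair is absolutely continuous with respect to $\sigma^{\otimes2}$. By weak mixing the product chain is ergodic, so $O$ is reached almost surely, both initially and after every failed attempt. Each attempt succeeds with probability at least $\delta$. Hence the copies meet almost surely, and the chain forgets its past.\qedhere
\end{enumerate}
\end{proof}

\end{document}
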